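\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[\textbf{Proof of #1}]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}[1]{\mathbf{C}^{#1}}
\newcommand{\Linf}{\mathbf{L}^{\infty}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\II}{I^{\scriptscriptstyle HJ}_T}
\newcommand{\ii}{I^{\scriptscriptstyle CL}_T}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\glue}[1]{\mathbin{|_{#1}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Initial Data Identification without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
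\noindent We study the initial data that a scalar 1D conservation law, or the associated Hamilton--Jacobi equation, steers to a given profile, for an arbitrary $\C1$ flux. The profile alone determines a family of backward characteristics along which every solution is known and can be cut. This identifies the initial data outside countably many intervals, each due to a discontinuity, and decouples these intervals. In particular, a continuous profile is attainable if and only if it satisfies Oleinik's inequality, and then it comes from exactly one datum. We also determine exactly when the inequalities at shocks found by Colombo and Perrollaz in the convex case remain valid. Backward uniqueness is shown to fail for Lipschitz fluxes and, for Hamilton--Jacobi equations, in two space dimensions.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35F21, 35R30, 93B30.
\end{abstract}

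\section{Introduction}

Consider, in one space dimension, the scalar conservation law
\begin{equation}\label{eq:CL}
\partial_t u+\partial_x f(u)=0
\end{equation}
and the Hamilton--Jacobi equation solved by its primitives,
\begin{equation}\label{eq:HJ}
\partial_t U+f(\partial_x U)=0 .
\end{equation}
Call $S^{\scriptscriptstyle CL}$ and $S^{\scriptscriptstyle HJ}$ the semigroups of entropy and of viscosity solutions. Neither can be inverted. What an observation at time $T>0$ reveals about the past is described by the sets
\begin{equation}\label{eq:I}
\begin{aligned}
\ii(w)&:=\{u_o\in\Linf(\R)\colon S^{\scriptscriptstyle CL}_Tu_o=w\},\\
\II(W)&:=\{U_o\in\Lip(\R)\colon S^{\scriptscriptstyle HJ}_TU_o=W\}.
\end{aligned}
\end{equation}

For a uniformly convex $\C2$ flux, Colombo and Perrollaz~\cite{CP} showed that these sets are nonempty exactly when $p(x)=x-Tf'(w(x))$ is nondecreasing, which is Oleinik's inequality. For $p$ locally in $\mathbf{SBV}$, they characterized the data through equalities on the range of $p$ and inequalities in the intervals that $p$ jumps over. They deduced that the data form a convex cone, which is a single point if and only if $w$ is continuous. Esteve and Zuazua~\cite{EZ} dispensed with the $\mathbf{SBV}$ assumption and treated smooth convex Hamiltonians in any dimension, using the backward viscosity solutions of~\cite{BCJS}. Later works deal with nonsmooth Hamiltonians~\cite{EZ2}, with space dependent or discontinuous fluxes~\cite{CPS,AT} and with localized observations~\cite{CP2}. All of them assume convexity. For a flux with one inflection point, Andreianov, Donadello and Marson~\cite{ADM} gave sufficient conditions for a profile to be attainable. We know of no earlier identification result for a general flux.

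Without convexity, the Lax--Hopf formula is lost. Contact discontinuities emit characteristics, so that a backward characteristic need not reach $t=0$, see~\cite{Daf85,Roos}, and Oleinik's inequality may fail. It is not even clear that a constant profile has only one preimage, since a shock might be worn down to nothing in finite time.

Below, $f$ is any $\C1$ function. The key result, Theorem~\ref{thm:split}, is that a local, one sided, Oleinik type condition on the profile at a point forces the backward characteristic from that point to reach $t=0$, in \emph{every} solution attaining the profile. It has the following consequences.
\begin{itemize}
\item For every attainable profile, the data are explicitly determined on a closed set. The complementary intervals are independent of each other, and each is due to a discontinuity of the profile (Theorem~\ref{thm:main}).
\item A continuous profile is attainable if and only if $p$ is nondecreasing, and its preimage is then unique (Theorem~\ref{thm:cont}). Thus, a solution that is discontinuous at a positive time never becomes continuous again.
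\item Under a condition~\eqref{eq:Ostar}, which is Oleinik's inequality when $f$ is convex, the profile is attainable and the free intervals are exactly the jumps of $p$ (Theorem~\ref{thm:Ostar}). The inequalities of~\cite{CP} describe the data in such an interval if and only if the shock lies on the convex, or concave, envelope of $f$ (Theorem~\ref{thm:shock}).
\end{itemize}
The obvious further extensions are false. In general the sets~\eqref{eq:I} are not convex and do not contain the backward viscosity solution. Uniqueness for smooth profiles fails if $f$ is only Lipschitz, and it fails for a quadratic Hamiltonian in two space dimensions.

Two questions are left open. We have no explicit test for the attainability of discontinuous profiles violating~\eqref{eq:Ostar}. Moreover, in the free intervals not covered by Theorem~\ref{thm:shock}, our condition on the data is localized but not explicit.

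The proof of Theorem~\ref{thm:split} compares the unknown solution with a small solution designed to oscillate infinitely often around it at time $T$. Following oscillations backward in time is a Sturm type argument, classical for parabolic equations~\cite{Ang}. Kim~\cite{Kim} used sign changes with respect to special solutions as a substitute for Oleinik's inequality. Our notion of splitting is a Hamilton--Jacobi version of the admissible boundaries of Bianchini and Marconi~\cite{BM}. They proved, for a given solution and a smooth flux, that a boundary which does not meet its neighbors is a segment. What is new here is that such segments can be read off the final profile, and are common to all the solutions attaining it.

The results are stated in Sections~\ref{sec:not}--\ref{sec:geo} and proved, in the same order, in Sections~\ref{sec:pnot}--\ref{sec:pgeo}.

\section{Notation and Preliminary Results}\label{sec:not}

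The time $T>0$ is fixed. Except in Proposition~\ref{prop:sharp}, the standing assumption is
\begin{equation}\label{eq:F}\tag{\textbf{F}}
f\in\C1(\R;\R).
\end{equation}
A \emph{solution} is a Lipschitz function on $[0,T]\times\R$ that solves~\eqref{eq:HJ} in the viscosity sense in the open strip. Subsolutions and supersolutions are understood similarly. The \emph{slopes} of a function are the values of its $x$ derivative. We write $S_t$ for $S_t^{\scriptscriptstyle HJ}$, and we always take $W\in\Lip(\R)$ and $w=W'$. Since $\partial_xS_tU_o=S_t^{\scriptscriptstyle CL}U_o'$, see~\cite{KR}, the map $U_o\mapsto U_o'$ is a bijection from $\II(W)$ onto $\ii(w)$. Hence each result needs to be stated for only one of the two sets.

Let $f[a,b]$ be the difference quotient of $f$, with $f[a,a]=f'(a)$. With $s$ ranging over the closed segment between $a$ and $b$, define the continuous functions
\[
\sigma^-(a,b):=\min_s f[a,s],\qquad \sigma^+(a,b):=\max_s f[s,b],\qquad \Delta:=\sigma^+-\sigma^- .
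\]
Clearly,
\begin{equation}\label{eq:sigma}
\sigma^-(a,b)\le\min\{f'(a),f[a,b]\},\qquad \sigma^+(a,b)\ge\max\{f'(b),f[a,b]\}.
\end{equation}
We use the following classical facts, see~\cite{CL,BE,DafBook}.
\begin{enumerate}[label={\sl(P\arabic*)}]
\item\label{P1} Being a subsolution, or a supersolution, is a local property, stable under locally uniform limits. The maximum of two subsolutions is a subsolution, and the minimum of two supersolutions is a supersolution.
\item\label{P2} If the slopes of $U_o$ lie in a closed interval $K$, so do those of $S_tU_o$. If a subsolution $U$ and a supersolution $V$ have slopes in $K$ and $|f'|\le\lambda$ on $K$, then for $s<t$
\[
(U-V)(t,x)\le\max_{|y-x|\le\lambda(t-s)}(U-V)(s,y).
\]
\item\label{P3} (Hopf's formula.) If $U_o\in\Lip(\R)$ is concave, then
\[
S_tU_o(x)=\inf_v\big\{vx-tf(v)+\sup_y\,(U_o(y)-vy)\big\}.
\]
\item\label{P4} The entropy solution to the Riemann problem with left state $a$ and right state $b$ takes values between $a$ and $b$. It equals $a$ for $x<t\sigma^-(a,b)$ and $b$ for $x>t\sigma^+(a,b)$. The jump from $a$ to $b$ is \emph{admissible} if and only if $\Delta(a,b)=0$. This means that $f$ lies above its chord if $a<b$, and below it if $a>b$.
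\end{enumerate}

Thus $\Delta(a,b)$ is the opening of the Riemann fan. Set
\[
p(x):=x-Tf'(w(x)),\qquad L(v):=vf'(v)-f(v).
\]
For convex $f$, one has $L(v)=f^*(f'(v))$, where $f^*$ is the Legendre transform. We consider two conditions, each required for all Lebesgue points $x<x'$ of $w$:
\begin{align}
\label{eq:O}\tag{\textbf{O}} p(x)&\le p(x'),\\
\label{eq:Ostar}\tag{\textbf{O}$^*$} T\,\Delta(w(x),w(x'))&\le x'-x .
\end{align}
By~\eqref{eq:sigma}, \eqref{eq:Ostar} implies~\eqref{eq:O}. For convex $f$ the two conditions coincide, since then $\Delta(a,b)=(f'(b)-f'(a))^+$.

The \emph{completed graph} of $w$ is the closed set
\[
\Gamma:=\Big\{(x,v)\colon \operatorname*{ess\,lim\,inf}_{\xi\to x}w(\xi)\le v\le\operatorname*{ess\,lim\,sup}_{\xi\to x}w(\xi)\Big\}.
\]
We say that $w$ is continuous at $x$ if these two limits agree, and then $w(x)$ is their common value.

\begin{definition}\label{def:O}
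A pair $(x,v)$ is an \emph{Oleinik point} of $W$ if it is the limit of a sequence $(x_n,v_n)\in\Gamma$ such that either
\[
x_n>x\ \text{ and }\ \limsup_n\frac{T\Delta(v,v_n)}{x_n-x}\le1,
\qquad\text{or}\qquad
x_n<x\ \text{ and }\ \limsup_n\frac{T\Delta(v_n,v)}{x-x_n}\le1 .
\]
The closure of the set of Oleinik points is denoted by $\Ol(W)$.
\end{definition}

Being an Oleinik point depends only on $w$ near $x$. If $w=v$ on a one sided neighborhood of $x$, then $(x,v)$ is an Oleinik point. If $f\in\C2$ and $w$ is differentiable at $x$, then $(x,w(x))$ is an Oleinik point if and only if $p'(x)\ge0$, because $\Delta(v,v+h)=(f''(v)h)^++o(h)$.

\begin{lemma}\label{lem:cont}
Let~\eqref{eq:F} hold and let $w$ be continuous at each point of $[x,x']$, with $x<x'$.
\begin{enumerate}[label={\sl(\alph*)}]
\item If $p$ is nondecreasing on $[x,x']$, then $T\Delta(w(x),w(x'))\le x'-x$.
\item If $p\ge p(x)$ on $[x,x']$, then $(x,w(x))$ is an Oleinik point. If $p\le p(x')$ on $[x,x']$, then so is $(x',w(x'))$.
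\end{enumerate}
\end{lemma}

To a pair $(x,v)$ we associate a backward line and an affine solution,
\[
\gamma_{x,v}(t):=x-(T-t)f'(v),\qquad \ell_{x,v}(t,\xi):=W(x)+v(\xi-x)+(T-t)f(v).
\]
We call $\gamma_{x,v}(0)$ the \emph{foot} of $(x,v)$. At $t=0$, the value of $\ell_{x,v}$ at the foot is $W(x)-TL(v)$. Given a curve $\gamma$, we denote by $A\glue{\gamma}B$ the function equal to $A$ for $\xi\le\gamma(t)$ and to $B$ for $\xi>\gamma(t)$.

\begin{lemma}\label{lem:glue}
Let~\eqref{eq:F} hold, $\gamma=\gamma_{x,v}$ and $\ell=\ell_{x,v}$. If $A\glue{\gamma}\ell$ and $\ell\glue{\gamma}B$ are solutions, then so is $A\glue{\gamma}B$.
\end{lemma}

\begin{lemma}\label{lem:curve}
Let~\eqref{eq:F} hold and let $V$ be the difference of two solutions. There is $\lambda$ such that, for every $z\in\R$, some $\lambda$-Lipschitz curve $\gamma$ satisfies $\gamma(T)=z$ and $V(t,\gamma(t))\ge V(T,z)$ for all $t\in[0,T]$. The same holds with the reverse inequality.
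\end{lemma}

All the notions above are compatible with three changes of variables:
\begin{itemize}
\item the \emph{reflection}, which replaces $U,f$ by $U(t,-\xi)$, $f(-\,\cdot)$;
\item the \emph{change of sign}, which replaces them by $-U$, $-f(-\,\cdot)$;
\item the \emph{centering} at $(x,v)$, which replaces them by $(U-\ell_{x,v})(t,\xi+\gamma_{x,v}(t))$ and $q\mapsto f(v+q)-f(v)-f'(v)q$.
\end{itemize}
After centering, $x=v=0$, $f(0)=f'(0)=0$, and both $\gamma_{x,v}$ and $\ell_{x,v}$ vanish identically.

\section{Attainable Profiles and Backward Characteristics}\label{sec:att}

We first construct an initial datum.

\begin{theorem}\label{thm:exist}
Let~\eqref{eq:F} hold and let $w\in\Linf(\R)$ satisfy~\eqref{eq:Ostar}. Then $\ii(w)\neq\emptyset$. If $w$ is also continuous, then it is attained by an entropy solution which is continuous on $\left]0,T\right]\times\R$ and equals $w(x)$ along $\gamma_{x,w(x)}$ for every $x$.
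\end{theorem}

Condition~\eqref{eq:Ostar} is not necessary in general. Take $f\ge0$ with $f(0)=f(1)=0$ and $f(v)=(3-v)^2$ on $[2,3]$. The jumps from $0$ to $3$ and from $3$ to $2$ are admissible, with speeds $0$ and $-1$. When they collide, the profile is a single jump from $0$ to $2$, and $\Delta(0,2)\ge f[0,2]-f[0,1]>0$. For this reason, the next theorem makes no global assumption on the profile.

\begin{definition}
A solution $U$ with $U(T,\cdot)=W$ \emph{splits} at $(x,v)$ if $U=\ell_{x,v}$ along $\gamma_{x,v}$ on all of $[0,T]$, and both $U\glue{\gamma_{x,v}}\ell_{x,v}$ and $\ell_{x,v}\glue{\gamma_{x,v}}U$ are solutions.
\end{definition}

\begin{theorem}\label{thm:split}
Let~\eqref{eq:F} hold and let $U$ be any solution with $U(T,\cdot)=W$. Then:
\begin{enumerate}[label={\sl(\alph*)}]
\item $U$ splits at every point of $\Ol(W)$;
\item if $(x,v),(x',v')\in\Ol(W)$ and $x<x'$, then $x-Tf'(v)\le x'-Tf'(v')$.
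\end{enumerate}
\end{theorem}

The theorem applies equally on any interval $[t_o,T]$, with $T-t_o$ in place of $T$ in Definition~\ref{def:O}. Informally, a backward characteristic cannot stop before its neighbors focus on it.

\section{Characterizations of $\ii(w)$ and $\II(W)$}\label{sec:char}

Assume $\II(W)\ne\emptyset$ and let $Y$ be the set of the feet of the points of $\Ol(W)$. It is closed, since $w$ is bounded. For each connected component $J=\left]y_1,y_2\right[$ of $\R\setminus Y$, choose any $(x_1,v_1)$ and $(x_2,v_2)$ in $\Ol(W)$ with feet $y_1$ and $y_2$. By Theorem~\ref{thm:split}, $x_1\le x_2$. With $\ell_i:=\ell_{x_i,v_i}$, define
\[
U_o^J:=\begin{cases}\ell_1(0,\cdot)&\text{on }\left]-\infty,y_1\right],\\ U_o&\text{on }J,\\ \ell_2(0,\cdot)&\text{on }\left[y_2,+\infty\right[,\end{cases}
\qquad
W^J:=\begin{cases}\ell_1(T,\cdot)&\text{on }\left]-\infty,x_1\right],\\ W&\text{on }[x_1,x_2],\\ \ell_2(T,\cdot)&\text{on }\left[x_2,+\infty\right[.\end{cases}
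\]
If $y_i$ is infinite, we set $x_i=y_i$ and omit the corresponding line. We can now state the main result.

\begin{theorem}\label{thm:main}
Let~\eqref{eq:F} hold and fix $W\in\Lip(\R)$ with $\II(W)\ne\emptyset$. A map $U_o\in\Lip(\R)$ belongs to $\II(W)$ if and only if:
\begin{enumerate}[label={\sl(\Roman*)}]
\item\label{I} $U_o(x-Tf'(v))=W(x)-TL(v)$ for all $(x,v)\in\Ol(W)$;
\item\label{II} $S_TU_o^J=W^J$ for each connected component $J$ of $\R\setminus Y$.
\end{enumerate}
This equivalence remains true if $\Ol(W)$ is replaced throughout by any of its closed subsets.

Moreover, for each connected component $J$ of $\R\setminus Y$, the profile $w$ is discontinuous at some point between $x_1$ and $x_2$, endpoints included.
\end{theorem}

Condition~\ref{II} involves only the restriction of $U_o$ to $J$. Hence the restrictions of the data to different components can be combined at will. For continuous profiles there are no such components, and the answer is complete.

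\begin{theorem}\label{thm:cont}
Let~\eqref{eq:F} hold and let $w$ be bounded and continuous. Then $\ii(w)\ne\emptyset$ if and only if $p$ is nondecreasing. In this case $\II(W)$ and $\ii(w)$ are singletons, the datum is given by
\begin{equation}\label{eq:datum}
U_o(p(x))=W(x)-TL(w(x)),
\end{equation}
and the entropy solution is continuous on $\left]0,T\right]\times\R$.
\end{theorem}

In particular, no nonconstant bounded entropy solution becomes constant in finite time.

Next, let $w$ satisfy~\eqref{eq:Ostar}, so that $p$ has one sided limits along Lebesgue points. At a jump $x$ of $p$, let $a$ and $b$ be any cluster values of $w$ along Lebesgue points tending to $x$ from the left and from the right, respectively. Passing to the limit in~\eqref{eq:Ostar},
\begin{equation}\label{eq:ab}
\Delta(a,b)=0,\qquad f'(a)>f'(b).
\end{equation}
Similarly, $f$ is affine between any two cluster values from the same side. So $a=w(x-)$ and $b=w(x+)$ if $f$ is affine on no interval.

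\begin{theorem}\label{thm:Ostar}
Let~\eqref{eq:F} and~\eqref{eq:Ostar} hold. A map $U_o\in\Lip(\R)$ belongs to $\II(W)$ if and only if:
\begin{enumerate}[label={\sl(\Roman*$^*$)}]
\item\label{Istar} \eqref{eq:datum} holds at every Lebesgue point $x$ of $w$;
\item\label{IIstar} for each jump $x$ of $p$, the datum equal to $U_o$ on $[p(x-),p(x+)]$, and extended with slope $a$ on the left and slope $b$ on the right, evolves at time $T$ into the function equal to $W(x)+a(\xi-x)$ for $\xi\le x$ and to $W(x)+b(\xi-x)$ for $\xi\ge x$.
\end{enumerate}
\end{theorem}

It remains to study a single shock. By a translation and, if necessary, a change of sign, we may take $x=0$, $W(0)=0$ and $a>b$. Write
\[
R(\xi):=\min\{a\xi,b\xi\},\qquad \ell_v(t,\xi):=v\xi+(T-t)f(v),\qquad y_v:=-Tf'(v).
\]
Given a closed interval $K\supseteq[b,a]$, possibly $\R$, let $\mathcal D_K$ be the set of the $U_o\in\Lip(\R)$ with slopes in $K$ that equal $\ell_a(0,\cdot)$ on $\left]-\infty,y_a\right]$ and $\ell_b(0,\cdot)$ on $\left[y_b,+\infty\right[$. By Theorem~\ref{thm:split}, every element of $\II(R)$ with slopes in $K$ lies in $\mathcal D_K$. The condition at shocks in~\cite[Theorem~4.4]{CP} reads
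\begin{equation}\label{eq:CP}
U_o(y_v)+TL(v)\ge0\qquad\text{for all }v\in[b,a].
\end{equation}

\begin{theorem}\label{thm:shock}
Let~\eqref{eq:F} hold and let $a>b$ satisfy~\eqref{eq:ab}. A concave $U_o\in\mathcal D_K$ belongs to $\II(R)$ if and only if
\begin{equation}\label{eq:mono}
\max_y\,(U_o(y)-vy)\ge Tf(v)\qquad\text{for all }v\in[b,a].
\end{equation}
Moreover, the following statements are equivalent:
\begin{enumerate}[label={\sl(\alph*)}]
\item\label{Ta} $f(s)\ge f(v)+f'(v)(s-v)$ for all $s\in K$ and $v\in[b,a]$;
\item\label{Tb} $\II(R)\cap\mathcal D_K$ is the set of the $U_o\in\mathcal D_K$ satisfying~\eqref{eq:CP};
\item\label{Tc} every $U_o\in\II(R)\cap\mathcal D_K$ satisfies~\eqref{eq:CP}.
\end{enumerate}
\end{theorem}

For $a<b$, the inequalities in~\eqref{eq:CP}, \eqref{eq:mono} and~\ref{Ta} are reversed, ``concave'' becomes ``convex'' and the maximum becomes a minimum.

If $f$ is convex, every attainable profile satisfies~\eqref{eq:O}, hence~\eqref{eq:Ostar}, and~\ref{Ta} holds with $K=\R$. Theorems~\ref{thm:Ostar} and~\ref{thm:shock} then give back the characterization of~\cite{CP}, in the integrated form of~\cite{EZ}, for every convex $\C1$ flux.

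\section{Geometric Properties and Counterexamples}\label{sec:geo}

\begin{proposition}\label{prop:geo}
Let~\eqref{eq:F} and~\eqref{eq:Ostar} hold.
\begin{enumerate}[label={\sl(G\arabic*)}]
\item\label{G1} $\II(W)$ is a singleton if and only if $p$ has no jumps. If $p$ jumps at $x$, then $\II(W)$ contains an infinite dimensional convex set, and its elements all agree at no more than one point of $\left]p(x-),p(x+)\right[$.
\item\label{G2} If at each jump of $p$ condition~\ref{Ta} of Theorem~\ref{thm:shock}, or its reverse when $a<b$, holds with $K=\R$, then $\II(W)$ is a convex cone.
\end{enumerate}
\end{proposition}

Without the assumption in~\ref{G2}, both the convexity proved in~\cite{CP} and the backward--forward criterion for attainability of~\cite{EZ} can fail.

\begin{proposition}\label{prop:quartic}
Let $f(v)=8+2v^2-v^4$, $T=1$ and $W(x)=2|x|$. Then~\eqref{eq:Ostar} holds, $\II(W)$ is not convex, and it does not contain the value at $t=0$ of the backward viscosity solution with terminal datum $W$.
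\end{proposition}

Finally, neither the regularity of $f$ nor the space dimension can be relaxed in Theorem~\ref{thm:cont}.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[label={\sl(\alph*)}]
\item For $f(v)=|v|$ and $T=1$, the set $\II(0)$ is not a singleton.
\item For the equation $\partial_tU+\partial_{x_1}U\,\partial_{x_2}U=0$ in two space dimensions, two different Lipschitz data evolve at time $T=2$ into the same $\C\infty$ profile.
\end{enumerate}
\end{proposition}

Item~(a) is elementary, see also~\cite{EZ2}. It is known that singularities may cease when a time dependent Hamiltonian switches between convex and concave~\cite{HN}, as in the Lasry--Lions regularization~\cite{LL}. Item~(b) produces this effect in an autonomous equation, by making the singular line rotate.

\section{Proofs Related to \S~\ref{sec:not}}\label{sec:pnot}

We repeatedly use that, for $s$ between $a$ and $b$, the quotient $f[a,b]$ is a convex combination of $f[a,s]$ and $f[s,b]$.

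\begin{proofof}{Lemma~\ref{lem:cont}}
(a) Let $a=w(x)$ and $b=w(x')$. We may assume $\Delta(a,b)>0$ and, up to a change of sign, $a<b$. Choose $s,s'\in[a,b]$ with $f[a,s]=\sigma^-(a,b)$ and $f[s',b]=\sigma^+(a,b)$. If $s'<s$, then $f[a,s']\ge\sigma^-$ gives $f[s',s]\le\sigma^-$, while $f[s,b]\le\sigma^+$ gives $f[s',s]\ge\sigma^+$. This contradicts $\Delta>0$, so $s\le s'$.

By the mean value theorem, $\sigma^-=f'(c)$ and $\sigma^+=f'(c')$ with $a\le c\le c'\le b$. By continuity, $c=w(\xi)$ and $c'=w(\xi')$ with $x\le\xi\le\xi'\le x'$. Since $p(\xi)\le p(\xi')$, we get $T\Delta(a,b)\le\xi'-\xi\le x'-x$.

(b) By reflection it suffices to prove the first claim. Let $v=w(x)$. If $\Delta(v,w(z))=0$ along a sequence $z\downarrow x$, we are done. Otherwise there is $\delta>0$ such that $\Delta(v,w(z))>0$ for all $z\in\left]x,x+\delta\right]$. Fix such a $z$, and choose $s$ between $v$ and $w(z)$ with $f[v,s]=\sigma^-(v,w(z))$. The minimality of $f[v,s]$ implies $\Delta(v,s)=0$. Since $w$ attains the value $s$ on $[x,z]$, this forces $s=v$. Hence $\sigma^-(v,w(z))=f'(v)$.

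By the mean value theorem and continuity, $\sigma^+(v,w(z))=f'(w(\xi))$ for some $\xi\in[x,z]$. Now $p(\xi)\ge p(x)$ gives $T\Delta(v,w(z))\le\xi-x\le z-x$. Let $z\downarrow x$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:glue}}
After centering, $\gamma\equiv0$ and $\ell\equiv0$, and only the points of the line $\xi=0$ need to be checked. Let $(\tau,q)$ be in the superdifferential of $A\glue{0}B$ at one of them. The function vanishes on the line, so $\tau=0$. If $q\ge0$, then $q\xi\ge0$ for $\xi\ge0$, so $(0,q)$ is in the superdifferential of $A\glue{0}0$. If $q\le0$, it is in that of $0\glue{0}B$. In both cases $\tau+f(q)\le0$. The argument for subdifferentials is symmetric.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:curve}}
Let $\lambda$ be as in~\ref{P2} and $h=T/m$. For each $(t,x)$ with $t\ge h$ there is $y$ with $|y-x|\le\lambda h$ and $V(t-h,y)\ge V(t,x)$. Starting from $(T,z)$, we obtain a $\lambda$-Lipschitz polygonal line at whose vertices $V\ge V(T,z)$. Let $m\to\infty$ and apply Ascoli's theorem. For the reverse inequality, exchange the two solutions.
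\end{proofof}

\section{Proofs Related to \S~\ref{sec:att}}

\begin{proofof}{Theorem~\ref{thm:exist}}
Fix $h>0$. For a.e.\ $\theta\in\left]0,h\right[$, all the points $x_i=\theta+ih$, $i\in\mathbb Z$, are Lebesgue points of $w$. Set $v_i=w(x_i)$. By~\eqref{eq:Ostar} there are $y_i$ such that
\[
x_i\le y_i+T\sigma^-(v_i,v_{i+1}),\qquad y_i+T\sigma^+(v_i,v_{i+1})\le x_{i+1}.
\]
By~\eqref{eq:sigma}, the Riemann fan from $v_i$ to $v_{i+1}$ centered at $(0,y_i)$ stays between $\gamma_{x_i,v_i}$ and $\gamma_{x_{i+1},v_{i+1}}$ for $t\in[0,T]$. Hence these fans do not overlap, and together they form an entropy solution $u^h$. (If two fans touch along one of the lines, apply Lemma~\ref{lem:glue}.) Between those two lines, $u^h$ takes values between $v_i$ and $v_{i+1}$.

For $\xi\in\left]x_i,x_{i+1}\right[$ we thus have $|u^h(T,\xi)-w(\xi)|\le|v_i-w(\xi)|+|v_{i+1}-w(\xi)|$. Averaging over $\theta$, we find a $\theta$ for which
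\[
\int_\R|u^h(T,\xi)-w(\xi)|\,e^{-|\xi|}\,d\xi\le2\sup_{|k|\le h}\int_\R|w(\xi+k)-w(\xi)|\,e^{-|\xi|}\,d\xi .
\]
The right hand side vanishes as $h\to0$. Let $U^h$ be the solution with $\partial_xU^h=u^h$ and $U^h(T,0)=W(0)$. These functions are equi-Lipschitz. By~\ref{P1}, a subsequence converges to a solution $U$ with $U(T,\cdot)=W$.

Let now $w$ be continuous. For $t\in\left]0,T\right]$, the map
\[
p_t(x):=\gamma_{x,w(x)}(t)=\frac tT\,x+\Big(1-\frac tT\Big)p(x)
\]
is an increasing homeomorphism of $\R$, and its inverse is continuous in both variables. By the bounds on $u^h$ between consecutive lines, $u^h(t,\cdot)\to w\circ p_t^{-1}$ locally uniformly. So $\partial_xU(t,\cdot)=w\circ p_t^{-1}$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:split}}
By~\ref{P1}, the set of the pairs at which $U$ splits is closed. So it suffices to prove~(a) at an Oleinik point. After centering and, if necessary, a reflection, this point is $(0,0)$, we have $W(0)=f(0)=f'(0)=0$, and there are $(x_n,v_n)\in\Gamma$ with $x_n>0$, $(x_n,v_n)\to(0,0)$ and $\limsup T\Delta(0,v_n)/x_n\le1$.

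It is enough to prove the splitting on $[t_o,T]$ for every $t_o>0$. Replacing $T$ by $T-t_o$, we may therefore assume
\begin{equation}\label{eq:strict}
T\Delta(0,v_n)<x_n\qquad\text{for all }n.
\end{equation}
Fix $\epsilon>0$ and set $\omega(r):=\max_{|s|\le r}|f'(s)|$. By~\eqref{eq:F}, $\omega(r)\to0$ as $r\to0$.

\medskip\noindent\textbf{Step 1:} \emph{There is a solution $\Phi$ with slopes in $[-\epsilon,\epsilon]$, vanishing for $x\le0$, such that $W-\Phi(T,\cdot)$ is monotone on no interval $\left]0,\delta\right[$.}

Choose $b_n$ with $0<|b_n-v_n|<x_n$, so close to $v_n$ that $T\Delta(0,b_n)<x_n$. The sign of $b_n-v_n$ is at our disposal. Write $\sigma_n^\pm=\sigma^\pm(0,b_n)$ and $\omega_n=\omega(|b_n|)$. We can pick $\alpha_n$ with
\[
-T\sigma_n^-<\alpha_n<x_n-T\sigma_n^+,
\qquad\text{and we set}\qquad \beta_n:=\alpha_n+x_n+2T\omega_n .
\]
Note that $\sigma_n^-\le f'(0)=0$, so $\alpha_n>0$.

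Let $\phi_n$ be the entropy solution whose datum equals $b_n$ on $[\alpha_n,\beta_n]$ and $0$ elsewhere. The speeds in its two Riemann fans lie in $[-\omega_n,\omega_n]$, so the fans do not meet for $t\le T$. Since $\alpha_n+T\sigma_n^+<x_n<\beta_n-T\omega_n$, we have $\phi_n(T,\cdot)=b_n$ near $x_n$. For all $t\in[0,T]$, the support of $\phi_n(t,\cdot)$ lies in
\[
\big[\alpha_n+T\sigma_n^-,\ 2x_n+4T\omega_n\big].
\]
The left endpoint of this interval is positive and the right endpoint tends to $0$. Hence we can inductively select a subsequence, and the signs, so that these intervals are pairwise disjoint, $|b_n|\le\epsilon$, and $b_n-v_n$ alternates in sign.

Along this subsequence, $\phi=\sum\phi_n$ is an entropy solution. Let $\Phi$ be the solution with $\partial_x\Phi=\phi$ that vanishes for $x\le0$. Near $x_n$, the derivative of $W-\Phi(T,\cdot)$ is $w-b_n$. If $b_n>v_n$, then, since $(x_n,v_n)\in\Gamma$, this derivative is negative on a subset of positive measure of each neighborhood of $x_n$. If $b_n<v_n$, it is positive on such a subset. This proves Step~1.

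\medskip\noindent\textbf{Step 2:} \emph{Ordered curves.}

Set $V=U-\Phi$. By Step~1, there is a sequence decreasing to $0$ along which $V(T,\cdot)$ is not eventually monotone. Discarding repeated values and keeping only the turning points, we obtain $z_1>z_2>\dots\to0$ such that
\[
V(T,z_j)>\max\{V(T,z_{j-1}),V(T,z_{j+1})\}\qquad\text{for even }j .
\]
Lemma~\ref{lem:curve} provides equi-Lipschitz curves $\gamma_j$ with $\gamma_j(T)=z_j$, along which $V\ge V(T,z_j)$ if $j$ is even, and $V\le V(T,z_j)$ if $j$ is odd. Consecutive curves cannot meet, so $\gamma_1>\gamma_2>\cdots$. Therefore $\gamma_j$ converges uniformly to a curve $\gamma$. Since $V(T,z_j)\to V(T,0)=0$, we have $V=0$ along $\gamma$.

For even $j$, choose $c_j$ strictly between $V(T,z_j)$ and $\max\{V(T,z_{j-1}),V(T,z_{j+1})\}$, and set $\Phi_j=\Phi+c_j$. Then $c_j\to0$ and
\begin{equation}\label{eq:signs}
U>\Phi_j\ \text{ along }\gamma_j,\qquad U<\Phi_j\ \text{ along }\gamma_{j-1}\text{ and }\gamma_{j+1}.
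\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{$U\glue{\gamma}\Phi$ and $\Phi\glue{\gamma}U$ are solutions.}

By~\eqref{eq:signs} and~\ref{P1}, for even $j$ the functions
\[
U\glue{\gamma_j}\max\{U,\Phi_j\}\glue{\gamma_{j-1}}\Phi_j
\qquad\text{and}\qquad
\Phi_j\glue{\gamma_{j+1}}\max\{U,\Phi_j\}\glue{\gamma_j}U
\]
are subsolutions. Indeed, near each curve the two functions being joined coincide. For the same reason,
\[
U\glue{\gamma_{j+1}}\min\{U,\Phi_j\}\glue{\gamma_j}\Phi_j
\qquad\text{and}\qquad
\Phi_j\glue{\gamma_j}\min\{U,\Phi_j\}\glue{\gamma_{j-1}}U
\]
are supersolutions. In each of the two displays, the first function converges locally uniformly to $U\glue{\gamma}\Phi$ and the second to $\Phi\glue{\gamma}U$. Step~3 follows from~\ref{P1}.

\medskip\noindent\textbf{Step 4:} \emph{$|\gamma(s)|\le T\omega(2\epsilon)$ for all $s\in[0,T]$.}

For even $j$, the function
\[
Z_j:=\Phi_j\glue{\gamma_{j+1}}\max\{U,\Phi_j\}\glue{\gamma_{j-1}}\Phi_j
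\]
is a subsolution, again by~\eqref{eq:signs}. Let $M$ be a Lipschitz constant of $V$ and $d_j=\max_t(\gamma_{j-1}-\gamma_{j+1})$, so that $d_j\to0$. The difference $Z_j(s,x)-\Phi_j(s,x)$ is at most $Md_j$, and it vanishes if $|x-\gamma_j(s)|\ge d_j$. Hence, with $r_j=d_j(1+M/\epsilon)$,
\[
Z_j(s,x)\le\Phi_j(s,x)+\epsilon\,\big(r_j-|x-\gamma_j(s)|\big)^+ .
\]
Let $\Psi$ be the solution on $[s,T]$ whose datum at time $s$ is the right hand side. By comparison,
\[
\Psi(T,z_j)\ge Z_j(T,z_j)>\Phi_j(T,z_j).
\]
On the other hand, $\Psi$ and $\Phi_j$ have slopes in $[-2\epsilon,2\epsilon]$. By~\ref{P2}, $\Psi(T,x)\le\Phi_j(T,x)$ whenever $|x-\gamma_j(s)|\ge r_j+T\omega(2\epsilon)$. Thus $|z_j-\gamma_j(s)|<r_j+T\omega(2\epsilon)$. Let $j\to\infty$.

\medskip\noindent\textbf{Step 5:} \emph{Proof of (a).}

Let $\epsilon\to0$. Then $\gamma\to0$ uniformly by Step~4, and $\Phi\to0$ locally uniformly because $|\Phi(t,x)|\le\epsilon|x|$. Since $U=\Phi$ along $\gamma$, we get $U(t,0)=0$. By Step~3 and~\ref{P1}, $U\glue{0}0$ and $0\glue{0}U$ are solutions.

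\medskip\noindent\textbf{Step 6:} \emph{Proof of (b).}

Suppose that $x<x'$ and $x-Tf'(v)>x'-Tf'(v')$. These inequalities are strict, so we may assume that both pairs are Oleinik points. By~(a), $\tilde U=\ell_{x,v}\glue{\gamma_{x,v}}U$ is a solution. Its final profile equals $W$ near $x'$, so $\tilde U$ splits at $(x',v')$, again by~(a).

For small $t$, the line $\gamma_{x',v'}$ runs in the open region where $\tilde U=\ell_{x,v}$. Hence the jumps from $v$ to $v'$ and from $v'$ to $v$ are both admissible. By~\ref{P4}, $f$ is affine between $v$ and $v'$. So $f'(v)=f'(v')$, which contradicts the two inequalities.
\end{proofof}

\section{Proofs Related to \S~\ref{sec:char}}

\begin{proofof}{Theorem~\ref{thm:main}}
Write $\gamma_i=\gamma_{x_i,v_i}$. Since $y_1<y_2$ and $x_1\le x_2$, we have $\gamma_1<\gamma_2$ for $t<T$. If $J$ is unbounded, the corresponding line is ignored.

\medskip\noindent\textbf{Necessity.} Let $U_o\in\II(W)$ and let $U$ be the corresponding solution. By Theorem~\ref{thm:split}, $U$ splits at each point of $\Ol(W)$, which gives~\ref{I}. By locality, $\ell_1\glue{\gamma_1}U\glue{\gamma_2}\ell_2$ is a solution. It equals $U_o^J$ at $t=0$ and $W^J$ at $t=T$, which gives~\ref{II}.

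\medskip\noindent\textbf{Sufficiency.} Let $U_o$ satisfy~\ref{I} and~\ref{II}, and let $\bar U$ be any solution with $\bar U(T,\cdot)=W$. By the necessity part, $\bar U(0,\cdot)=U_o$ on $Y$.

Fix a component $J$ and set $Z(t,\cdot)=S_tU_o^J$, so that $Z(T,\cdot)=W^J$. All the pairs $(x,v_1)$ with $x\le x_1$ are Oleinik points of $W^J$. By Theorem~\ref{thm:split}, $Z=\ell_1$ on $\gamma_1$ and to its left. Likewise, $Z=\ell_2$ on $\gamma_2$ and to its right. Since $\bar U$ splits at $(x_1,v_1)$ and at $(x_2,v_2)$, Lemma~\ref{lem:glue} shows that
\[
\bar U\glue{\gamma_1}Z\glue{\gamma_2}\bar U
\]
is a solution. Its final profile is $W$. Its initial datum equals $U_o$ on $J$ and $\bar U(0,\cdot)$ elsewhere.

Repeat this operation on the components, one after the other. The resulting elements of $\II(W)$ are equi-Lipschitz and converge pointwise, hence locally uniformly, to $U_o$. By~\ref{P2}, $S_TU_o=W$.

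Both arguments apply unchanged to any closed subset of $\Ol(W)$.

\medskip\noindent\textbf{Existence of a discontinuity.} Suppose that $w$ is continuous at every point between $x_1$ and $x_2$, endpoints included. Then $p$ is continuous there and $p(x_i)=y_i$, in the sense of a limit if $x_i$ is infinite. Fix $y\in J$ and let $\bar x$ be the largest point between $x_1$ and $x_2$ where $p=y$. Then $\bar x<x_2$, and $p>y$ on $\left]\bar x,x_2\right[$. By Lemma~\ref{lem:cont}(b), $(\bar x,w(\bar x))$ is an Oleinik point. So $y\in Y$, a contradiction.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:cont}}
The map $p$ is continuous and $p(x)-x$ is bounded. Let $\ii(w)\ne\emptyset$, and suppose that $x<x'$ and $p(x)>p(x')$. Pick $y,y'$ with $p(x')<y'<y<p(x)$. Let $\xi$ be the smallest point where $p=y$, and $\xi'$ the largest point where $p=y'$. Then $\xi<x<x'<\xi'$. By Lemma~\ref{lem:cont}(b), $(\xi,w(\xi))$ and $(\xi',w(\xi'))$ are Oleinik points. Their feet are $y>y'$, contrary to Theorem~\ref{thm:split}(b). Hence $p$ is nondecreasing.

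Conversely, let $p$ be nondecreasing. By Lemma~\ref{lem:cont}(a), \eqref{eq:Ostar} holds, so $w$ is attained by the continuous solution of Theorem~\ref{thm:exist}. By Lemma~\ref{lem:cont}(b), each $(x,w(x))$ is an Oleinik point. Hence every $U_o\in\II(W)$ satisfies~\eqref{eq:datum}, and this determines $U_o$ because $p$ is onto.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:Ostar}}
By Theorem~\ref{thm:exist}, $\II(W)\ne\emptyset$. If $x$ is a Lebesgue point, there are Lebesgue points $x_n\downarrow x$ with $w(x_n)\to w(x)$. By~\eqref{eq:Ostar}, $(x,w(x))$ is then an Oleinik point. Apply Theorem~\ref{thm:main} to the closure of the set of these pairs.

By continuity, \ref{I} reduces to~\ref{Istar}. Since $p$ is nondecreasing, the complement of the set of the feet is the union of the intervals $\left]p(x-),p(x+)\right[$. Their endpoints are the feet of $(x,a)$ and $(x,b)$. With this choice, \ref{II} is~\ref{IIstar}.
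\end{proofof}

\begin{proofof}{Theorem~\ref{thm:shock}}
Let $U_o\in\mathcal D_K$ be concave and set $m(v)=\sup_y(U_o(y)-vy)-Tf(v)$. This supremum is attained for $v\in[b,a]$ and is infinite otherwise, and $m(a)=m(b)=0$. By~\ref{P3},
\[
S_TU_o(\xi)=\inf_{v\in[b,a]}\{v\xi+m(v)\}\le R(\xi).
\]
If $m\ge0$, equality holds everywhere. Conversely, equality at $\xi=0$ gives $m\ge0$. This proves the criterion~\eqref{eq:mono}.

\medskip\noindent\textbf{\ref{Ta} implies~\ref{Tb}.} Let $U_o\in\mathcal D_K$ and $U(t,\cdot)=S_tU_o$. For $v\in[b,a]$, \ref{Ta} gives $\partial_tU+f'(v)\,\partial_xU\le L(v)$ almost everywhere. Integrating along the lines of speed $f'(v)$ and using the continuity of $U$,
\[
U(T,\xi)\le U_o(\xi+y_v)+TL(v)\qquad\text{for all }\xi .
\]
Taking $\xi=0$ shows that~\eqref{eq:CP} is necessary. Taking $v=a$ for $\xi\le0$ and $v=b$ for $\xi\ge0$ shows that $U(T,\cdot)\le R$.

Set $U_o^*=\min_{v\in[b,a]}\ell_v(0,\cdot)$. Since $f$ is convex on $[b,a]$, the concave function $U_o^*$ belongs to $\mathcal D_K$ and satisfies $U_o^*(y_v)=\ell_v(0,y_v)=-TL(v)$. Hence it satisfies~\eqref{eq:mono}, so $S_TU_o^*=R$. Moreover, the points $y_v$ fill $[y_a,y_b]$, so~\eqref{eq:CP} means that $U_o\ge U_o^*$. By comparison, \eqref{eq:CP} gives $U(T,\cdot)\ge R$.

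\medskip\noindent\textbf{\ref{Tb} implies~\ref{Tc}.} This is obvious.

\medskip\noindent\textbf{\ref{Tc} implies that $f$ is convex on $[b,a]$.} If some $U_o\in\II(R)\cap\mathcal D_K$ satisfies $U_o\le\ell_s(0,\cdot)$, then~\eqref{eq:CP} yields
\begin{equation}\label{eq:tan}
f(s)\ge f(v)+f'(v)(s-v)\qquad\text{for all }v\in[b,a].
\end{equation}
By~\eqref{eq:ab}, $\min\{\ell_a,\ell_b\}$ is a solution. So~\eqref{eq:tan} holds for $s=a$ and $s=b$, that is, $f[b,v]\le f'(v)\le f[v,a]$. Differentiating, we see that $f[b,v]$ and $f[v,a]$ are nondecreasing in $v$.

Consequently, for each $s\in\left]b,a\right[$, the jumps from $a$ to $s$ and from $s$ to $b$ are admissible, with speeds $f[s,a]\ge f[b,s]$. Thus $\min\{\ell_a,\ell_s,\ell_b\}$ is a solution with final profile $R$. Hence~\eqref{eq:tan} holds for all $s\in[b,a]$.

\medskip\noindent\textbf{\ref{Tc} implies~\ref{Ta}.} Suppose that $f(s)<f(v)+f'(v)(s-v)$ for some $s\in K$ and $v\in[b,a]$. The tangent line at $v$ depends continuously on $v$, and it does not change on the intervals where $f'$ is constant. As $f'(a)>f'(b)$, we may therefore assume $f'(b)<f'(v)<f'(a)$. After centering at $(0,v)$, we have $v=y_v=0$, $f(0)=f'(0)=0$ and $f(s)<0$, while $f(a),f(b)>0$ by convexity.

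The convex envelope of $f$ on a compact subinterval of $K$ containing $a,b,s$ is negative at $0$. Otherwise, it would be tangent to $f$ at $0$, hence nonnegative. So there are $c<0<d$ in $K$ such that $f$ lies above its chord on $[c,d]$, and this chord has a value $-\mu<0$ at $0$. Consider the notch
\[
\vartheta(\xi):=\min\{0,\ \max\{c\xi,d\xi\}-1\}.
\]
The jump from $c$ to $d$ is admissible. For small $t$ and $\xi$ in a fixed neighborhood of $0$, this gives
\[
S_t\vartheta(\xi)=\max\{c\xi-tf(c),\,d\xi-tf(d)\}-1\ge\mu t-1 .
\]
Outside that neighborhood, $S_t\vartheta$ stays away from $-1$ for small $t$. So $S_\tau\vartheta\ge-\kappa$ for some $\tau>0$ and $\kappa\in\left]0,1\right[$. By scaling, $\vartheta_h:=h\,\vartheta(\cdot/h)$ satisfies $S_{h\tau}\vartheta_h\ge-\kappa h$.

Since $f$ is convex on $[b,a]$, the function $Z_h=\min\{\ell_a,\ell_b,\kappa h\}$ is a solution for every $h\ge0$. For small $h>0$, it equals $\kappa h$ in a fixed neighborhood of $(0,0)$. Set $U_o=Z_h(0,\cdot)+\vartheta_h$, which has slopes in $K$. For small $h$, \ref{P2} gives
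\[
S_{h\tau}U_o=Z_h(h\tau,\cdot)+S_{h\tau}\vartheta_h\ge Z_0(h\tau,\cdot).
\]
Hence $S_TU_o\ge Z_0(T,\cdot)=R$. Also $S_TU_o\le R$, because $U_o\le\min\{\ell_a,\ell_b\}(0,\cdot)$. So $U_o\in\II(R)\cap\mathcal D_K$. But $U_o(0)=(\kappa-1)h<0$, which violates~\eqref{eq:CP} at $v=0$.
\end{proofof}

\section{Proofs Related to \S~\ref{sec:geo}}\label{sec:pgeo}

\begin{proofof}{Proposition~\ref{prop:geo}}
\ref{G1} If $p$ has no jumps, \ref{Istar} determines $U_o$ on a dense set. Otherwise, by Theorem~\ref{thm:Ostar}, it suffices to consider a single shock, normalized as in Theorem~\ref{thm:shock}. The solution $U^\sharp=\min\{\ell_a,\ell_b\}$ attains $R$, and its shock starts from $y^\sharp=-Tf[a,b]\in[y_a,y_b]$.

Let $y\in\left]y_a,y^\sharp\right[$, and let $\psi\ge0$ be any $\epsilon$-Lipschitz function supported in $[y-\epsilon,y+\epsilon]$. For small $\epsilon$,
\[
U_o:=U^\sharp(0,\cdot)+\psi=\min\{\ell_a(0,\cdot)+\psi,\ \ell_b(0,\cdot)\}.
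\]
Apply~\ref{P2} after centering at $(0,a)$. It shows that $S_T(\ell_a(0,\cdot)+\psi)(\xi)=a\xi$ outside a neighborhood of the point $y+Tf'(a)>0$, and this neighborhood shrinks to that point as $\epsilon\to0$. So, for small $\epsilon$, the equality holds for all $\xi\le0$. By comparison, $S_TU_o\le R$, while $S_TU_o\ge R$ because $\psi\ge0$.

Thus all these data belong to $\II(R)$. They form an infinite dimensional convex set and do not all agree at $y$. The case $y\in\left]y^\sharp,y_b\right[$ is symmetric.

\ref{G2} Take an element of $\II(W)$. On each interval $\left]p(x-),p(x+)\right[$, replace it by $\min_v\ell_{x,v}(0,\cdot)$ if $a>b$ and by $\max_v\ell_{x,v}(0,\cdot)$ if $a<b$, with $v$ between $a$ and $b$. Call the result $U_o^*$. By Theorems~\ref{thm:Ostar} and~\ref{thm:shock}, $\II(W)$ consists of the functions $U_o^*+\psi$, where $\psi\in\Lip(\R)$ is nonnegative on the intervals of the first kind, nonpositive on those of the second kind, and zero elsewhere.
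\end{proofof}

\begin{proofof}{Proposition~\ref{prop:quartic}}
Since $f(v)=(4-v^2)(2+v^2)$, the jump from $-2$ to $2$ is admissible, so~\eqref{eq:Ostar} holds. The jump from $-2$ to $-1$ is admissible because $f$ is concave on $[-2,-1]$. So is the jump from $-1$ to $2$, because
\[
f(v)-3(2-v)=(2-v)(v+1)(v^2+v+1)\ge0\qquad\text{on }[-1,2].
\]
As $f$ is even, both functions $U^\pm(t,x)=\max\{2|x|,\ \pm x+9(1-t)\}$ are solutions, and they equal $W$ at $t=1$.

No datum $U_o\ge9$ belongs to $\II(W)$, since then $S_1U_o\ge9-f(0)=1>W(0)$. The mean of $U^+(0,\cdot)$ and $U^-(0,\cdot)$ is such a datum. So is the backward viscosity solution at $t=0$. Indeed, by comparison it lies above the two affine solutions $\pm x+9(1-t)$, which are below $W$ at $t=1$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:sharp}}
(a) The Lax--Hopf formula gives $S_tU_o(x)=\min_{|y-x|\le t}U_o(y)$. So both $0$ and $(1-|x|)^+$ belong to $\II(0)$.

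(b) Let $C(z)=\sqrt{1+z^2}$. Let $B$ be a smooth convex function on $Q_1:=\left]-2,2\right[$ that vanishes on $[-1,1]$ and tends to $+\infty$ at $\pm2$. For each $q\in Q_1$,
\[
U^q(t,x):=q\,x_1+C\big(x_2+(1-t)q\big)+B(q)
\]
is a classical solution. Its gradient in $(t,x_1,x_2)$ is $(-qk_q,\,q,\,k_q)$, where $k_q=C'(x_2+(1-t)q)$. Set $Q_2:=Q_1\setminus\left]-1,1\right[$ and
\[
U_i:=\min_{q\in Q_i}U^q,\qquad i=1,2 .
\]
These functions are Lipschitz. They are supersolutions, being minima of classical solutions.

For $t\ne1$ we have $\partial_q^2U^q=(1-t)^2C''+B''>0$. So the minimizer in $Q_1$ is unique and depends smoothly on $(t,x)$. Hence $U_1$ is a $\C\infty$ solution for $t\neq1$.

The superdifferential of $U_2$ is the convex hull of the gradients of the minimizing functions $U^q$, see~\cite[\S~3.4]{CS}. For $t<1$, $k_q$ is increasing in $q$. So, for any probability measure $\nu$ on the minimizers, Chebyshev's inequality gives
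\[
-\int q\,k_q\,d\nu+\int q\,d\nu\int k_q\,d\nu\le0 .
\]
Thus $U_2$ is also a subsolution for $t<1$.

At $t=1$, the map $q\mapsto U^q$ is affine on $[-1,1]$, so $U_1(1,\cdot)=U_2(1,\cdot)$. By the semigroup property, both $U_1(0,\cdot)$ and $U_2(0,\cdot)$ evolve at time $2$ into the smooth function $U_1(2,\cdot)$. They are different, since $U_1(0,0)=1$ and $U_2(0,0)=\sqrt2$.
\end{proofof}

\end{document}
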